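# Local Resolution of Singularities by Counting Terms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statements of results

In this paper we give a short proof of Greenblatt's local resolution of singularities theorem [G, Theorem 1.1] for analytic functions over a local field $K$ of characteristic zero. The singularity is shown to improve by restricting a blown-up function to one line and counting the terms of the resulting polynomial. No Newton polyhedra, estimates or preparation theorems are needed. We assume only the implicit function theorem, ordinary partitions of unity, and basic properties of convergent power series.

Three kinds of coordinate change are allowed.

**Definition 1.1.** An *invertible affine linear map* is a map $x\mapsto Lx+c$ with $L\in GL_n(K)$ and $c\in K^n$.

**Definition 1.2.** For $j\ne l$, the *blowup* $b_{jl}:K^n\to K^n$ replaces the coordinate $x_j$ by $x_jx_l$ and keeps the others.

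**Definition 1.3.** A *quasitranslation* is a map, defined near the origin, that adds to one coordinate a convergent power series in the other coordinates with zero constant term.

We put $K_0=K-\{0\}$. *Smooth* means $C^\infty$ if $K$ is $\mathbf R$ or $\mathbf C$, and locally constant otherwise. Monomials have coefficient $1$. The theorem is the following.

**Theorem 1.1.** Let $f$ be given by a nonzero convergent power series on an open neighborhood $U_0$ of the origin in $K^n$. There are a bounded open set $U$ with $0\in U\subset U_0$, bounded open sets $W_1,\dots,W_N\subset K^n$, and maps $\alpha_i:W_i\to U$ with the following property. Every smooth $\phi$ supported in $U$ agrees almost everywhere with a sum $\sum_{i=1}^N\phi_i$ of functions supported in $U$, where for each $i$:

**a)** The map $\alpha_i$ is composed of finitely many invertible affine linear maps, blowups and quasitranslations. It is an analytic diffeomorphism from $W_i\cap K_0^n$ onto the image of that set.

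**b)** The set $V_i=\{x\in W_i:\phi_i(\alpha_i(x))\neq0\}$ is open, lies in $K_0^n$, and has its closure in $W_i$. The function $\phi_i\circ\alpha_i$ agrees on $W_i\cap K_0^n$ with a smooth function on $W_i$. The map $\alpha_i$ is an analytic diffeomorphism of $V_i$ onto $\{x\in U:\phi_i(x)\ne0\}$.

**c)** Each of $f\circ\alpha_i$ and the Jacobian determinant of $\alpha_i$ is a monomial times an analytic function with no zeros on $W_i$.

Taking $\phi=1$ near the origin shows that the sets $\alpha_i(V_i)$ cover a neighborhood of the origin up to measure zero, which gives [G, Theorem 1.2].

Results of this kind are local relatives of Hironaka's theorem [H]. Over $\mathbf R$ and $\mathbf C$ the standard short proof is that of Bierstone and Milman [BM1, Section 4], described also in [BM2, Section 2]. It monomializes suitable powers of the coefficients of $f$ together with their differences. It then lowers a rational exponent by blowups of varying codimension, and it has to keep count of earlier exceptional hypersurfaces alongside the order. The algorithms of [RSW] and [Se] use power substitutions, which Theorem 1.1 does not allow. Other local approaches are in [Su] and [M]. The weighted blowups of [ATW] and [Br] give global results, but pass through stacks.

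The closest work is [G] itself. We keep its two inductions, on dimension and on order, and its preparation of the coefficients, which is also that of [BM1]. We also take from [G] the ordering of monomials by blowups and the splitting of a cutoff function between two blowups. The plan of lowering the order by monomial substitutions goes back to Zariski [Za]. The termination argument in Lemma 3.1 is Zeillinger's [Ze] (see also [Go]), and Lemma 3.2 is due to Hajós [Ha]. Everything we use from these sources is proved below.

The contribution here is Lemma 3.3, together with the organization of the induction around it. The lemma replaces the subdivision in Section 2 of [G] and the analysis of domains and derivatives in Lemmas 3.2–3.4 and 4.1 there. It also produces a direction along which the exceptional factors are units or constant. So, unlike in [BM1], these factors need not be counted, and no rational exponents or differences of coefficients occur.

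The paper is arranged as follows. Section 2 contains all the analysis, and shows that it is enough to follow one germ at one point through each coordinate change. In Section 3 we show that blowups turn a sum of $k$ distinct monomials with unit coefficients into a germ of order at most $k-1$ in $x_n$, apart from a factor independent of $x_n$. In Section 4 a quasitranslation and the induction on dimension turn a germ of order $m\ge1$ in $x_n$, with any such factor, into a sum of at most $m$ terms of this kind. The proof is thus the cycle

$$\text{order } m\ \longrightarrow\ \text{at most } m \text{ terms}\ \longrightarrow\ \text{order at most } m-1 .$$

## 2. Partitions of unity under coordinate changes.

Germs are always analytic, and a *unit* at $a$ is a germ that does not vanish at $a$.

**Definition 2.1.** A germ at $a$ is *normal* if it is a unit times a monomial in $x-a$.

Every factor of a normal germ is normal. Indeed, the germs at $a$ form an integral domain in which each $x_l-a_l$ is prime, the quotient being the ring of germs in the other variables. Also, a function normal at $a$ is normal at all nearby points $p$, since $x_l-a_l$ is either $x_l-p_l$ or a unit at $p$.

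**Definition 2.2.** A *chart* is a map $\alpha:W\to K^n$, with $W\subset K^n$ open, that is a finite composition of maps from Definitions 1.1–1.3. Its Jacobian determinant is denoted by $J_\alpha$.

Every chart satisfies

$$J_\alpha(x)\ne0\ \text{ and }\ \alpha(y)=\alpha(x)\quad\Longrightarrow\quad y=x. \tag{2.1}$$

This is clear for the three basic kinds of map (note that $J_{b_{jl}}=x_l$), and it passes to compositions by the chain rule. Hence $\alpha$ is an analytic diffeomorphism from $\{J_\alpha\ne0\}$ onto an open set.

We pull back analytic functions together with the Jacobian, setting

$$\alpha^*f=(f\circ\alpha)\,J_\alpha .$$

For a function $\rho$ on $W$, we define $\alpha_*\rho$ to be $\rho(x)$ at $\alpha(x)$ whenever $J_\alpha(x)\neq0$, and $0$ at all other points of $K^n$. The operator $\alpha_*$ is linear. It preserves equality almost everywhere, because diffeomorphisms preserve null sets. Directly from the definitions,

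$$(\alpha\circ\beta)^*=\beta^*\alpha^*,\qquad(\alpha\circ\beta)_*=\alpha_*\beta_*,\qquad \alpha_*\big((\phi\circ\alpha)\rho\big)=\phi\,\alpha_*\rho. \tag{2.2}$$

**Definition 2.3.** A *partition at $a$* is a finite family of pairs $(\alpha_i,\rho_i)$, where $\alpha_i:W_i\to K^n$ is a chart and $\rho_i$ is smooth with compact support in $W_i$, such that $\sum_i\alpha_{i*}\rho_i=1$ almost everywhere near $a$.

We need three examples. A *cutoff at $p$* means a smooth compactly supported function equal to $1$ near $p$. Fix a cutoff $\psi$ at $0\in K$.

**(P1)** Let $\alpha$ be an invertible affine linear map or a quasitranslation, and let $\rho$ be a cutoff at $p$ supported in its domain. The single pair $(\alpha,\rho)$ is a partition at $\alpha(p)$.

**(P2)** Put $\tilde\psi(t)=1-\psi(1/t)$ and $\tilde\psi(0)=1$. This is again a cutoff at $0$. If $\chi$ is a cutoff at any point $a\in K^n$ and $j\neq l$, the two pairs
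$$\big(b_{jl},\ \psi(x_j)\,(\chi\circ b_{jl})\big),\qquad\big(b_{lj},\ \tilde\psi(x_l)\,(\chi\circ b_{lj})\big)$$
form a partition at $a$. Indeed, both supports are bounded, hence compact. Where $x_jx_l\ne0$ the two pushforwards are $\psi(x_j/x_l)\chi$ and $\tilde\psi(x_l/x_j)\chi$, and these add up to $\chi$.

**(P3)** Write $x=(x',x_n)$. If $(\alpha_i,\rho_i)$ is a partition at $0\in K^{n-1}$, then $\big(\alpha_i\times\mathrm{id},\ \rho_i(x')\psi(x_n)\big)$ is a partition at $0\in K^n$.

Our first lemma says that the charts of a partition can be made small.

**Lemma 2.1.** Let $(\alpha_i,\rho_i)$ be a partition at $a$. For each $i$ and each $p\in\alpha_i^{-1}(a)$, let $\Omega_{ip}\subset W_i$ be an open neighborhood of $p$. Then there is a partition at $a$ whose charts are finitely many of the restrictions $\alpha_i|_{\Omega_{ip}}$.

**Proof.** The set $\alpha_i^{-1}(a)\cap\operatorname{supp}\rho_i$ is compact. Choose finitely many smooth functions $\theta_{ip}$, compactly supported in $\Omega_{ip}$, whose sum is $1$ on an open set $O_i$ containing it. Then $\rho_i-\sum_p\theta_{ip}\rho_i$ vanishes outside the compact set $\operatorname{supp}\rho_i-O_i$. The image of that set under $\alpha_i$ is compact and misses $a$. So $\alpha_{i*}\rho_i=\sum_p\alpha_{i*}(\theta_{ip}\rho_i)$ near $a$, and the pairs $(\alpha_i|_{\Omega_{ip}},\theta_{ip}\rho_i)$ form a partition at $a$. $\square$

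**Definition 2.4.** A partition $(\alpha_i,\rho_i)$ at $a$ *resolves* a germ $f$ at $a$ if each $\alpha_i^*f$ is normal at every point of $\alpha_i^{-1}(a)$. The germ is *bad* if no partition resolves it.

A normal germ is not bad, by (P1) with the identity map. We will show that no nonzero germ is bad. The next lemma lets us follow a bad germ through any partition.

**Lemma 2.2.** If $f$ is bad at $a$ and $(\alpha_i,\rho_i)$ is a partition at $a$, then some $\alpha_i^*f$ is bad at some point of $\alpha_i^{-1}(a)$.

**Proof.** Suppose not. For each $i$ and each $p\in\alpha_i^{-1}(a)$, take a partition $(\beta_{ipj},\sigma_{ipj})_j$ at $p$ that resolves $\alpha_i^*f$. Normality is an open condition. So by Lemma 2.1 we may assume that $\beta_{ipj}$ maps into $W_i$, and that $(\alpha_i\circ\beta_{ipj})^*f$ is defined and normal at every point of the domain of $\beta_{ipj}$.

Let $\Omega_{ip}\subset W_i$ be an open neighborhood of $p$ on which $\sum_j\beta_{ipj*}\sigma_{ipj}=1$ almost everywhere. Lemma 2.1 gives a partition $(\alpha_i|_{\Omega_{ip}},\rho_{ip})$ at $a$, involving finitely many $(i,p)$. By (2.2), almost everywhere,
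$$\sum_j(\alpha_i\circ\beta_{ipj})_*\big((\rho_{ip}\circ\beta_{ipj})\,\sigma_{ipj}\big)=\alpha_{i*}\Big(\rho_{ip}\sum_j\beta_{ipj*}\sigma_{ipj}\Big)=\alpha_{i*}\rho_{ip}.$$
Thus the pairs $\big(\alpha_i\circ\beta_{ipj},\ (\rho_{ip}\circ\beta_{ipj})\sigma_{ipj}\big)$ form a partition at $a$. It resolves $f$, a contradiction. $\square$

In particular, by (P1), a bad germ stays bad when pulled back by an invertible affine linear map or a quasitranslation.

## 3. Blowing up a sum of monomials; the order along a line.

In this section $n\geq2$. If $\gamma$ is a composition of blowups, possibly the identity, then its components and $J_\gamma$ are monomials. Composition with $\gamma$ takes distinct monomials to distinct monomials, since each blowup acts injectively on exponents.

**Lemma 3.1.** Let $F$ be bad at $0$ and let $M_1,\dots,M_k$ be monomials. There are a composition of blowups $\gamma$ and a point $q\in\gamma^{-1}(0)$ such that $\gamma^*F$ is bad at $q$ and the $M_i\circ\gamma$ are totally ordered by divisibility.

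**Proof.** Start with $\gamma=\mathrm{id}$ and $q=0$. For any $j\ne l$, Lemma 2.2 and (P2) let us replace $\gamma$ by one of $\gamma\circ b_{jl}$ and $\gamma\circ b_{lj}$, and $q$ by a preimage under that blowup, so that $\gamma^*F$ is still bad at $q$. We choose $j$ and $l$, but not which of the two blowups occurs.

Write the quotient of two of the $M_i\circ\gamma$ as $x^d$ with $d\in\mathbf Z^n$. If $d$ has both positive and negative entries, take $d_j$ largest and $d_l$ smallest. Either blowup replaces one of these two entries by $d_j+d_l$ and leaves all other entries alone. Since $d_l<d_j+d_l<d_j$, the pair
$$\big(\max d-\min d,\ \ \text{the number of entries equal to }\max d\text{ or }\min d\big)$$
decreases lexicographically. So after finitely many steps $d$ has no entries of opposite signs, and one of the two monomials divides the other. Later blowups preserve divisibility, so we can treat the pairs of monomials in turn. $\square$

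**Lemma 3.2.** A nonzero polynomial $P\in K[t]$ with at most $k$ terms vanishes to order at most $k-1$ at $t=1$.

**Proof.** Dividing by a power of $t$, we may assume $P(0)\ne0$. If $P$ is constant, the order is $0$. Otherwise $P'$ is nonzero, as $K$ has characteristic zero, and has at most $k-1$ terms. By induction on $k$ its order at $1$ is at most $k-2$. $\square$

**Definition 3.1.** A germ at $0$ has *type $m$* if it can be written as $g(x')h(x)$, where $g$ is a nonzero germ in $x'=(x_1,\dots,x_{n-1})$ and $h(0,x_n)$ vanishes to order exactly $m\ge0$ at $x_n=0$.

Nothing further is required of $g$, which will absorb the Jacobians and exceptional factors. We now come to the main step.

**Lemma 3.3.** Let $F=\sum_{i=1}^ku_iM_i$, where $k\geq 1$, the $u_i$ are units at $0$, and the $M_i$ are distinct monomials. If $F$ is bad at $0$, then there is a bad germ of type at most $k-1$.

**Proof.** Take $\gamma$ and $q$ from Lemma 3.1, and number the terms so that $M_1\circ\gamma$ divides every $M_i\circ\gamma$. The quotients $Q_i$ are distinct monomials with $Q_1=1$, so $\deg Q_i>0$ for $i>1$. We have
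$$\gamma^*F=MH,\qquad M=(M_1\circ\gamma)J_\gamma,\qquad H=\sum_{i=1}^k(u_i\circ\gamma)\,Q_i ,$$
where $M$ is a monomial. Since $H(0)=u_1(0)\neq0$, the function $\gamma^*F$ is normal at the origin. Therefore $q\ne0$.

The components of $\gamma$ are monomials vanishing at $q$, so they vanish on the whole line $\{tq:t\in K\}$. Hence $H$ is defined near this line, and
$$H(tq)=\sum_{i=1}^k u_i(0)\,Q_i(q)\,t^{\deg Q_i}. \tag{3.1}$$
This polynomial has at most $k$ terms, and its constant term is $u_1(0)\ne0$. By Lemma 3.2 it vanishes to order at most $k-1$ at $t=1$.

It remains to make this line the $x_n$-axis. Choose $L\in GL_n(K)$ with last column $q$, and put $A(x)=q+Lx$. The germ
$$A^*\gamma^*F=(\det L)\,(M\circ A)\,(H\circ A)$$
is bad at $0$. The $l$th component of $A$ is $q_l(1+x_n)$ plus a linear function of $x'$. It is thus a unit if $q_l\ne0$, and a nonzero function of $x'$ alone if $q_l=0$. So $M\circ A$ is a unit times a nonzero germ $g(x')$. Finally, $(H\circ A)(0,x_n)=H((1+x_n)q)$ vanishes to order at most $k-1$ at $x_n=0$. Hence $A^*\gamma^*F$ has type at most $k-1$. $\square$

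## 4. Proof of Theorem 1.1.

**Lemma 4.1.** No nonzero germ is bad.

**Proof.** We use induction on $n$. For $n=1$ every nonzero germ is normal. Let $n\ge2$ and suppose that some nonzero germ is bad. After an affine change of coordinates, it is a germ at $0$ whose lowest homogeneous part is nonzero at $(0,\dots,0,1)$. It then has a type, with $g=1$. So we may choose a bad germ $F=g(x')h(x)$ of type $m$ with $m$ as small as possible.

If $m\ge1$, then $\partial_{x_n}^{m-1}h(0)=0$ and $\partial_{x_n}^mh(0)\ne0$. The implicit function theorem gives a germ $s(x')$ with $s(0)=0$ and $\partial_{x_n}^{m-1}h(x',s(x'))=0$. Pull $F$ back by the quasitranslation $(x',x_n+s(x'))$, whose Jacobian determinant is $1$. This changes neither $g$ nor $h(0,x_n)$, and it removes the coefficient of $x_n^{m-1}$. We may therefore assume that
$$F(x)=g(x')\,u(x)\,x_n^m+\sum_{r\in R}g_r(x')\,x_n^r, \tag{4.1}$$
where $u$ is a unit, $R$ is a set of integers $r$ with $0\le r\le m-2$, and the germs $g_r$ are nonzero. If $m=0$, then (4.1) holds already, with $u=h$ and $R$ empty.

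By the induction on $n$, some partition at $0\in K^{n-1}$ resolves $G=g\prod_{r\in R}g_r$. By (P3) and Lemma 2.2, it has a chart $\alpha$ such that $(\alpha\times\mathrm{id})^*F$ is bad at a point $(p,0)$ with $\alpha(p)=0$. Composing $\alpha$ with a translation, we may take $p=0$. Now
$$(\alpha\times\mathrm{id})^*F=(\alpha^*g)(x')\,u(\alpha(x'),x_n)\,x_n^m+\sum_{r\in R}(\alpha^*g_r)(x')\,x_n^r. \tag{4.2}$$
The germs $\alpha^*g$ and $\alpha^*g_r$ divide the normal germ $\alpha^*G$, so they are normal. Thus each term of (4.2) is a unit times a monomial. These monomials are distinct, since they contain different powers of $x_n$.

If $m\le1$, there is only one term, so (4.2) is normal and cannot be bad. If $m\ge2$, there are at most $m$ terms, and Lemma 3.3 gives a bad germ of type at most $m-1$. This contradicts the choice of $m$. $\square$

We now deduce Theorem 1.1. By Lemma 4.1, some partition at $0$ resolves $f$. Let $\alpha$ be one of its charts and let $p\in\alpha^{-1}(0)$. Both $f\circ\alpha$ and $J_\alpha$ are normal at $p$, being factors of $\alpha^*f$. So $p$ has a bounded open neighborhood, mapped into $U_0$, on which each of them is a monomial in $x-p$ times an analytic function with no zeros.

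Apply Lemma 2.1 to these neighborhoods, and compose each resulting pair with the corresponding translation $x\mapsto x+p$. We obtain a partition $(\alpha_i,\rho_i)_{i=1}^N$ at $0$ whose charts have bounded domains and satisfy c) on them. Let $U\subset U_0$ be a bounded open neighborhood of $0$ on which $\sum_i\alpha_{i*}\rho_i=1$ almost everywhere, and put $W_i=\alpha_i^{-1}(U)$. Then c) holds on $W_i$. In particular $J_{\alpha_i}$ has no zeros on $W_i\cap K_0^n$, and a) follows from (2.1).

Let $\phi$ be smooth and supported in $U$. Define
$$\tau_i=(\phi\circ\alpha_i)\,\rho_i,\qquad\tau_i'=\tau_i\,\mathbf 1_{K_0^n},\qquad\phi_i=\alpha_{i*}\tau_i'.$$
Each $\phi_i$ vanishes wherever $\phi$ does, so it is supported in $U$. By (2.2), almost everywhere,
$$\sum_i\phi_i=\sum_i\alpha_{i*}\tau_i=\phi\sum_i\alpha_{i*}\rho_i=\phi .$$

To prove b), we first check that $\phi_i\circ\alpha_i=\tau_i'$ at every $x\in W_i$. If $J_{\alpha_i}(x)\ne0$, this is the definition of $\alpha_{i*}$. If $J_{\alpha_i}(x)=0$, then $x\notin K_0^n$, so $\tau_i'(x)=0$. Also, by (2.1), $\alpha_i(x)$ is then not the image of any point where $J_{\alpha_i}\neq0$, so $\phi_i(\alpha_i(x))=0$.

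It follows that $\phi_i\circ\alpha_i$ agrees on $W_i\cap K_0^n$ with the smooth function $\tau_i$, and that $V_i=\{\tau_i\ne0\}\cap K_0^n$ is open. The closure of $V_i$ lies in $\operatorname{supp}\rho_i\cap\alpha_i^{-1}(\operatorname{supp}\phi)$, a compact subset of $W_i$. Finally, $\{\phi_i\ne0\}=\alpha_i(V_i)$ by the definition of $\phi_i$, and $\alpha_i$ is an analytic diffeomorphism on $V_i$ by a). This proves b), and with it Theorem 1.1. $\square$

**Example 1.** The cusp $F=y^2-x^3$ has type $2$ and two terms. One of the maps that order its monomials is $\gamma=b_{21}\circ b_{12}\circ b_{21}$, that is, $\gamma(x,y)=(x^2y,x^3y^2)$. Here $\gamma^*F=x^{10}y^5(y-1)$ and $H=y-1$. The only zero of $H$ on $\gamma^{-1}(0)$ is $q=(0,1)$. There (3.1) reads $H(tq)=t-1$, and the type has dropped to $1$.

**Example 2.** The count has no room to spare. When expanded, $(y-x)^m$ has $m+1$ terms. The blowup $b_{21}$ gives $H=(y-1)^m$, so $H(tq)=(t-1)^m$ for $q=(0,1)$, and nothing is gained. The drop from $m$ to $m-1$ comes from the one term removed by the quasitranslation leading to (4.1).
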